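\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\prf}{\noindent{\bf Proof}: }
\newcommand{\eop}{\qed\medskip}
\newcommand{\PC}{{\mathcal P}}
\newcommand{\KPP}{{\mathbf{KP}}(\PC)}
\newcommand{\KPM}{{\mathbf{KP}}^{\PC}}
\newcommand{\MM}{{\mathbf M}}
\newcommand{\BB}{{\mathbf B}}
\newcommand{\KK}{{\mathbf K}}
\newcommand{\ZF}{{\mathbf{ZF}}}
\newcommand{\AC}{{\mathbf{AC}}}
\newcommand{\GAC}{{\mathbf{AC}}_{\mathit{global}}}
\newcommand{\GCH}{{\mathbf{GCH}}}
\newcommand{\CH}{{\mathrm{CH}}}
\newcommand{\DC}{{\mathbf{DC}}}
\newcommand{\Dp}{\Delta_0^{\PC}}
\newcommand{\Sp}[1]{\Sigma_{#1}^{\PC}}
\newcommand{\Pp}[1]{\Pi_{#1}^{\PC}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fB}{{\mathfrak B}}
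\newcommand{\cM}{{\mathcal M}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{{\restriction}}
\newcommand{\inj}{\hookrightarrow}

\begin{document}

\title{An inner model of global choice for\\ Power Kripke-Platek set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The axiom of constructibility increases the strength of Power Kripke-Platek set theory, $\KPP$, so $L$ cannot serve as an inner model of this theory. Rathjen used ordinal analysis to show that global choice is nevertheless conservative over $\KPP$ for $\Pi^1_4$ sentences, and over $\KPP+\AC$ for $\Sigma^{\PC}$ sentences.

This paper shows that $\KPP$ has a definable inner model of $\KPP$ with global choice and the generalized continuum hypothesis. The same class works for Mathias' theory $\KPM$ and for every level of collection and set induction. Hence $\Pi^1_4$ conservativity holds for all these theories, with $\GCH$ added and with only polynomial growth of proofs.

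Two further results go beyond $\Pi^1_4$. Global choice is conservative over $\KPP+\AC$ for all sentences of set theory. Also, its consequences in each finite type are axiomatized over $\KPP$ by a single principle of dependent choice. In particular, dependent choice for reals yields every theorem of analysis that global choice does.
\\[1ex]
MSC: 03E30, 03E25, 03E45, 03F25, 03C62
\end{abstract}

\section{Introduction}

Rathjen \cite{R20} answered a question of Mathias by proving that the global axiom of choice, $\GAC$, adds no strength to $\KPP$. His proof has two steps: $\KPP+\GAC$ is conservative over $\KPP+\AC$ for $\Sigma^{\PC}$ sentences \cite[Theorem 3.2]{R20}, and the latter is conservative over $\KPP$ for $\Pi^1_4$ sentences \cite[Corollary 3.5]{R20}. Both steps rest on the ordinal analysis of \cite{R14}. A separate cut elimination argument treats local choice over $\KPM$, the version with restricted set induction \cite[Corollary 4.2]{R20}. G\"odel's method seemed unavailable, because $\KPM+V=L$ proves the consistency of $\KPM$ \cite[Theorem 9]{Ma} and even that of $\KPP$ \cite[Theorem 4.6]{R20}.

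We strengthen both steps, and use no ordinal analysis.
\begin{enumerate}
\item There is a $\Delta_1^{\PC}$ transitive class $W$ containing all ordinals which, provably in $\KPP$, is a model of $\KPP+\GAC+\GCH$ (Theorem \ref{inner}). The same holds with $\KPM$ in place of $\KPP$, and for a family of theories reaching up to $\ZF$. For each of them we obtain $\Pi^1_4$ conservativity of $\GAC+\GCH$ by a polynomial time transformation of proofs, and conservativity of $\GAC$ for a wider class of sentences (Corollary \ref{cons}).
\item $\KPP+\GAC$ is conservative over $\KPP+\AC$ for \emph{all} sentences, and likewise for $\KPM$ (Theorem \ref{expand}).
\item For each $n$, the $\Pi^{n+2}_1$ consequences of $\GAC$ are axiomatized over either theory by one sentence $\DC_n$, where $\DC_0$ is dependent choice for reals (Theorem \ref{types}). Some such axiom is needed already for $\Sigma^1_4$ sentences (Remark \ref{sharp}).
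\end{enumerate}

The constructible hierarchy along arbitrary well-orderings was developed in weak set theories by Mathias \cite{Ma}. It also appears, together with Hartogs' construction and Shoenfield's lemma, in \cite[Theorem 3.4]{R20}. Section \ref{long} is a self-contained variant of this known material. It adds one set at a time, as G\"odel \cite{Go} does, and proves condensation by means of least names, in the spirit of \cite{FK}. The difficulty with the resulting structure is that set induction in it amounts to induction along arbitrary well-orderings. We keep only the part that collapses to genuine sets, much as Friedman \cite{Fr} obtains power admissible sets as standard parts. The new point is that this part is $\Delta_1^{\PC}$ and contains its own rank segments, so that it inherits collection and set induction together.

Over $\ZF$, global choice is conservative over local choice \cite{Fe,Ga}. Over Zermelo set theory it is not \cite{Gl}. The forcing used for $\ZF$ can destroy $\KPP$ (Remark \ref{felgner}). We replace it by an analogue of the tree forcing of Jockusch and Soare \cite{JS}, as applied to weak K\"onig's lemma by Harrington (see \cite[IX.2]{Si}) and by Simpson and Smith \cite{SS}. The third result adapts a device familiar over $\ZF$, that of well-ordering the reals generically without adding reals.

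Throughout, $\GAC$ is formulated with a new binary relation symbol $R$ and the axioms
\[
\forall x\forall y\forall z\,[R(x,y)\wedge R(x,z)\to y=z],\qquad
\forall x\,[x\neq\emptyset\to\exists y\in x\,R(x,y)].
\]
In $T+\GAC$ the symbol $R$ may occur in $\Dp$-Separation and in all the schemes of $T$.

\section{Power Kripke-Platek set theory and its relatives}

The $\Dp$ formulae are those whose quantifiers all have the form $Qx\in y$ or $Qx\subseteq y$, with $x,y$ distinct variables. The classes $\Sp{n}$ and $\Pp{n}$ are built over them as in the L\'evy hierarchy. For a class $\Gamma$ of formulae we consider the following schemes, where $\varphi\in\Gamma$ may have parameters.
\begin{center}
\begin{tabular}{ll}
Collection: & $\forall x\in a\,\exists y\,\varphi\to\exists z\,\forall x\in a\,\exists y\in z\,\varphi$\\
Strong Collection: & $\exists z\,\forall x\in a\,(\exists y\,\varphi\to\exists y\in z\,\varphi)$\\
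Induction: & $\forall x\,(\forall y\in x\,\varphi(y)\to\varphi(x))\to\forall x\,\varphi(x)$
\end{tabular}
\end{center}

\begin{deff}
The theory $\MM$ consists of Extensionality, Pair, Union, Infinity, Powerset, $\Delta_0$-Separation, Foundation for sets, and the axiom that each set is contained in a transitive set. $\KPM$ is $\MM$ with $\Dp$-Collection and $\Sp{1}$-Induction. $\KPP$ is $\KPM$ with Induction for all formulae.

A \emph{hierarchy} is a function $f$ on an ordinal such that $f(\beta)=\bigcup_{\gamma<\beta}\PC(f(\gamma))$ for all $\beta\in\dom f$. The theory $\BB$ is $\MM$ with the axiom that each set belongs to a value of some hierarchy.

A theory is \emph{standard} if it arises from $\BB$ by adding any family of the above schemes, each for some class $\Sp{n}$ or $\Pp{n}$ with $n\geq1$.
\end{deff}

In $\BB$ the function $\alpha\mapsto V_\alpha$ is total and has a $\Sp{1}$ graph. Over $\MM$, $\Dp$-Collection implies $\Sp{1}$-Collection and the closure of $\Sp{1}$ under bounded quantifiers. $\KPM$ allows definitions by $\Sp{1}$ recursion on $\in$ \cite[Theorem 6.26]{Ma} and therefore contains $\BB$; see also \cite[\S2]{ME}. Thus $\BB$, $\KPM$, $\KPP$ and $\ZF$ are all standard.

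We write $X\inj Y$ if $X$ injects into $Y$. Let $\CH(X)$ say that each subset of $\PC(X)$ either injects into $X$ or is equinumerous with $\PC(X)$. $\GCH$ says that $\CH(X)$ holds for all infinite $X$. A relation is well-founded if every nonempty subset of its field has a minimal element. Even in $\KPP$, a well-ordering need not be isomorphic to an ordinal.

\begin{lem}\label{basic}
The following are provable in $\MM$.
\begin{enumerate}
\item[(a)] $\Dp$-Separation, $\Dp$ induction along well-orderings, and \emph{bounded recursion}, that is, $\Dp$ recursion along a well-ordering with values in a set given in advance.
\item[(b)] Of two well-orderings, one is isomorphic to an initial segment of the other, by a unique map. A subset of a well-ordering is isomorphic to an initial segment of it. For each $X$ there is a well-ordering whose field does not inject into $X$.
\item[(c)] If $Z$ is infinite and well-orderable, then $\omega\times Z^{<\omega}\inj Z$.
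\item[(d)] Every set structure $\fA$ for a finite language has a satisfaction relation. Suppose that one of its relations well-orders $A$ and that $Z\subseteq A$ is infinite. Then the \emph{hull} $H$ of $Z$, the set of elements definable from parameters in $Z$, is an elementary substructure of $\fA$, and $H\inj Z$.
\end{enumerate}
\end{lem}
\prf If $u$ is transitive, then $\PC(u)$ is transitive and closed under subsets. So a $\Dp$ formula with arguments in $\PC(u)$ is equivalent to its relativization to $\PC(u)$. This gives Separation and hence induction. A bounded recursion is solved by the union of the set of its partial solutions.

The textbook proofs of the other parts need only (a). Hartogs' well-ordering consists of the isomorphism classes of well-orderings of subsets of $X$. Part (c) is Hessenberg's induction along a well-ordering of $Z$, followed by a recursion on $\omega$ with values in $\PC(Z^{<\omega}\times Z)$. Satisfaction is defined by a recursion with values in $\PC(A^{<\omega})$. The claims about $H$ follow from the Tarski--Vaught test and (c). \eop

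\section{From local choice to global choice}

\begin{thm}\label{expand}
Let $T$ be $\KPP$ or $\KPM$. Every countable model of $T+\AC$ can be expanded to a model of $T+\GAC$. Hence the two theories prove the same sentences of the language of set theory.
\end{thm}
\prf Let $\cM\models T+\AC$ be countable. The following definitions are made in $\cM$.

An \emph{$\alpha$-selector} is a choice function $p$ on $V_\alpha\setminus\{\emptyset\}$. For $\beta\leq\alpha$ let $p|\beta$ be its restriction to $V_\beta$. A \emph{constraint} is a pair $(\psi,z)$, where $z$ is a set and $\psi$ codes a formula in $\in,R$ with one free variable. An $\alpha$-selector $p$ \emph{obeys} a set $c$ of constraints if
\[
(V_\beta,\in,p|\beta)\models\psi[z]\quad\text{whenever }(\psi,z)\in c,\ \beta\leq\alpha\text{ and }z\in V_\beta.
\]
Say that $c$ \emph{dies at} $\alpha$ if no $\alpha$-selector obeys $c$. This is a $\Sp{1}$ relation, and it persists when $\alpha$ or $c$ is enlarged. A \emph{condition} is a set of constraints that never dies. Larger conditions are stronger. By $\AC$, the empty set is a condition.

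For a selector $p$ let $k_p$ be the constraint with parameter $p$ which says that all pairs in $p$ satisfy $R$. If $p\in V_\beta$, then a $\beta$-selector obeys $\{k_p\}$ just when it extends $p$.

We claim that for each condition $c$ and each $\alpha$ there is an $\alpha$-selector $p$ such that $c\cup\{k_p\}$ is a condition. Otherwise, since the $\alpha$-selectors form a set, Collection gives one $\beta>\alpha$ at which all the sets $c\cup\{k_p\}$ die. We may assume that all $\alpha$-selectors lie in $V_\beta$. But some $\beta$-selector $q$ obeys $c$, and $q$ then obeys $c\cup\{k_{q|\alpha}\}$. This proves the claim.

Let $G$ be a filter of conditions meeting every dense class definable in $\cM$ with parameters. By the claim, for each $\alpha$ there is an $\alpha$-selector $p_\alpha$ such that $k_{p_\alpha}$ lies in a member of $G$. Given $\alpha,\beta$ and $c\in G$, the set $c\cup\{k_{p_\alpha},k_{p_\beta}\}$ is a condition, so $p_\alpha$ and $p_\beta$ have a common extension obeying $c$. Thus the $p_\alpha$ cohere, and each of them obeys every $c\in G$. Let $R$ be their union. It satisfies the two axioms of $\GAC$.

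As $V_\alpha$ is transitive and closed under subsets, a $\Dp$ formula in $\in,R$ with arguments in $V_\alpha$ holds in $(\cM,R)$ iff it holds in $(V_\alpha,\in,p_\alpha)$. This gives $\Dp$-Separation.

Now let $\varphi(x)$ be $\exists y\,\theta(x,y,z)$, where $\theta$ is $\Dp$ in $\in,R$ and $z$ is a parameter. Let $n_x$ be the constraint with parameter $\langle x,z\rangle$ that expresses $\neg\varphi(x)$. For $c\in G$ the preceding two paragraphs show:
\begin{enumerate}
\item[(i)] if $n_x\in c$, then $(\cM,R)\models\neg\varphi(x)$;
\item[(ii)] if $c\cup\{n_x\}$ dies at $\alpha$, then $(\cM,R)\models\exists y\in V_\alpha\,\theta(x,y,z)$.
\end{enumerate}
For (ii), note that $p_\alpha$ obeys $c$ and so cannot obey $\{n_x\}$.

\emph{Collection.} Suppose that $\varphi(x)$ holds for all $x\in a$. The conditions $c$ such that either $n_x\in c$ for some $x\in a$, or $c\cup\{n_x\}$ dies for every $x\in a$, are dense. Take such a $c\in G$. By (i) the second alternative holds. By Collection in $\cM$ all these sets die at one $\alpha$. By (ii), $V_\alpha$ contains the required witnesses.

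\emph{$\Sp{1}$-Induction.} Consider the conditions $c$ such that either $c\cup\{n_x\}$ dies for every $x$, or there is an $x$ such that $n_x\in c$ and $c\cup\{n_y\}$ dies for every $y\in x$. They are dense. Indeed, given $c_0$, the class of $x$ for which $c_0\cup\{n_x\}$ is a condition is $\Pp{1}$. If it is empty, take $c=c_0$. If not, it has an $\in$-minimal element $x$ by $\Sp{1}$-Induction in $\cM$, and we take $c=c_0\cup\{n_x\}$. So $G$ contains such a $c$. By (i) and (ii), either $\varphi$ holds everywhere or it has an $\in$-minimal counterexample.

\emph{Full Induction}, when $T=\KPP$. Define $c\Vdash\chi$ by recursion on the formula $\chi$. Atomic formulae without $R$ are forced iff they are true, and $c\Vdash R(x,y)$ iff $p(x)=y$ for some selector $p$ with $k_p\in c$. A conjunction is forced iff both conjuncts are, and an existential formula iff some instance is. Finally, $c\Vdash\neg\chi$ iff no condition extending $c$ forces $\chi$. For each $\chi$ this relation is definable in $\cM$ and persists to stronger conditions. By induction on $\chi$, using genericity for negation, $\chi$ holds in $(\cM,R)$ iff some $c\in G$ forces it.

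Given $c_0$, the class of $x$ such that some extension of $c_0$ forces $\chi(x)$ is empty or has an $\in$-minimal element, by Induction in $\cM$. So densely many $c$ either force $\neg\exists x\,\chi(x)$, or force some $\chi(x)$ together with $\neg\chi(y)$ for all $y\in x$. Hence every nonempty definable class of $(\cM,R)$ has an $\in$-minimal element.

The conservation statement follows by the completeness theorem. \eop

\begin{rem}\label{felgner}
Over $\ZF$ one forces with the selectors themselves. For a generic $R$ of that kind, every $a\subseteq\omega$ equals $\{m: R(\{\lambda+m,\lambda+m+1\},\lambda+m)\}$ for some ordinal $\lambda$, by density. Collection for $R$ would then inject $\PC(\omega)$ into an ordinal. This is impossible in a transitive model of $\KPP+\AC$ of height $\omega_1^{CK}$, and such models exist \cite{Fr}.
\end{rem}

\section{Constructibility along arbitrary well-orderings}\label{long}

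In this section we work in $\MM$. A \emph{base} is a pair $b=(t,<_t)$, where $t$ is transitive, $\omega\in t$, and $<_t$ is a well-ordering of $t$ extending $\in$. For $a\subseteq\omega$ let $b_a$ be the base on $(\omega+1)\cup\{a\}$ in which the ordinals come first. Fix a base $b$.

Consider structures $\fA=(A,<,E)$ in which $<$ well-orders $A$ and $E\subseteq{<}$. Put $A_s=\{y:y<s\}$ and $\ext(x)=\{y:yEx\}$. A \emph{name} is a triple $\nu=(s,\varphi,\vec p\,)$, where $s\in A$, $\vec p\in A_s^k$ for some $k\in\omega$, and $\varphi$ codes a formula in $<,E$ with free variables among $v_0,\dots,v_k$. We call $s$ its \emph{level}. It denotes the set
\[
\den(\nu)=\{y<s:\fA\models\varphi^{<s}[y,\vec p\,]\},
\]
where $\varphi^{<s}$ is $\varphi$ with all quantifiers restricted to $A_s$. Names are well-ordered by comparing first $s$, then $\varphi$, then $k$, and then $\vec p$ lexicographically.

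\begin{deff}
$\fA$ is a \emph{tower} if the following hold.
\begin{enumerate}
\item $(A,<)$ has an initial segment isomorphic to $(t,<_t)$. We identify it with $t$, and require $\ext(x)=x$ for $x\in t$.
\item For $x\in A\setminus t$ we have $\ext(x)=\den(\nu_x)$, where $\nu_x$ is the least name of level $\leq x$ whose denotation differs from $\ext(y)$ for all $y<x$.
\end{enumerate}
\end{deff}

There always is such a name, since $A_x$ has a name of level $x$, and $y\in A_x\setminus\ext(y)$ for $y<x$. Moreover, clause 2 determines $\ext(x)$ from the restriction of $\fA$ to $A_x$. By bounded recursion with values in $\PC(A)$, every well-ordering at least as long as $<_t$ therefore carries exactly one tower. Towers are extensional. An initial segment of a tower that includes $t$ is again a tower.

\begin{lem}[Condensation]\label{cond}
Let $\fA$ be a tower and $t\subseteq Z\subseteq A$, with $\ext(z)\subseteq Z$ for all $z\in Z$. Let $H$ be the hull of $Z$, and let $j$ be the order isomorphism of $H$ onto an initial segment of $A$. Then $j$ is the identity on $Z$. Thus $Z$ is included in the initial segment $j[H]$, and $j[H]\inj Z$.
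\end{lem}
\prf We first show that $\fA\rest H$ is a tower. Let $x\in H\setminus t$ and $\nu_x=(s,\varphi,\vec p\,)$. Every smaller name denotes $\ext(y)$ for some $y<x$, so $\nu_x$ is the least name denoting $\ext(x)$. For fixed $\varphi$ and $k$, the statement $\ext(x)=\den(s,\varphi,\vec p\,)$ is first order in $x,s,\vec p$. Hence $s$ and $\vec p$ are definable from $x$, and lie in $H$.

By elementarity, $\nu_x$ denotes $\ext(x)\cap H$ in $\fA\rest H$, and this set differs from $\ext(y)\cap H$ for all $y<x$ in $H$. If $\mu<\nu_x$ is a name of $\fA\rest H$, then the first order statement $\exists y<x\,(\ext(y)=\den(\mu))$ holds in $\fA$, and so in $\fA\rest H$. This verifies clause 2. Clause 1 is clear.

By the uniqueness of towers, $j$ is an isomorphism for $E$ as well. For $z\in Z$ it follows that $\ext(j(z))=j[\ext(z)]$. Induction along $<$ and extensionality give $j(z)=z$. \eop

Of two towers, one is uniquely isomorphic to an initial segment of the other. So the towers fit together into a class structure $\KK=\KK(b)$. Its elements, called \emph{points}, are the pairs $(\fA,x)$ with $x\in A$. Two points count as equal if the comparison map matches them. The relations $<$ and $E$ are evaluated in any sufficiently long tower. Formally, $\KK$ is an interpretation with a defined equality, in which $E$ interprets membership. We treat each tower as an initial segment of $\KK$.

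Since $E\subseteq{<}$, $\Delta_0$ formulae are absolute between $\KK$ and any tower containing their arguments. A point $x$ determines the genuine set $\ext(x)$. Likewise, a point that $\KK$ regards as a relation or function determines a genuine relation or function on a tower. We say that these objects \emph{are in} $\KK$.

\begin{lem}\label{closure}
Every subset of a tower $\fA$ that is definable over $\fA$ with parameters is in $\KK$.
\end{lem}
\prf Let $\fB$ be a tower whose domain $B$ does not inject into $A$. Then $A=B_s$ for some $s$, and the given set has a name $\nu$ of level $s$. Suppose it is not $\ext(x)$ for any $x\in B$. Then $\nu_x<\nu$ for all $x\geq s$. So $x\mapsto\nu_x$ injects $B\setminus A$ into the set of names of level $\leq s$. By Lemma \ref{basic}(c) we get $B\inj A$, a contradiction. \eop

\begin{lem}\label{KM}
$\KK$ satisfies $\MM$.
\end{lem}
\prf Extensionality has been noted. Foundation holds because $E\subseteq{<}$, and Infinity because $\omega\in t$. Pair, Union and $\Delta_0$-Separation follow from Lemma \ref{closure}. So does transitive containment, as the domain of each tower is in $\KK$.

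For Powerset, let $x$ lie in the tower $\fA$, and fix a tower $\fB$ whose domain does not inject into $A$. Let $y$ be any point with $\ext(y)\subseteq A$. Apply Lemma \ref{cond} to $Z=A\cup\{y\}$ in a tower including this set. It shows that $y$ lies in a tower that injects into $A$, whence $y\in B$. So the power set of $x$ in $\KK$ is $\{y\in B:\ext(y)\subseteq\ext(x)\}$, which is in $\KK$ by Lemma \ref{closure}. \eop

Lemma \ref{basic} is now available inside $\KK$. The natural numbers of $\KK$ are the genuine ones, since $\omega\in t$.

\begin{lem}\label{abs}
Let $\fA$ be a tower.
\begin{enumerate}
\item[(a)] The structure $\fA$ is in $\KK$, and $<$ is a well-ordering of $A$ there. $\KK$ computes $A^{<\omega}$, satisfaction in $\fA$ and hulls in $\fA$ correctly.
\item[(b)] Let $X\subseteq A$ and $r\subseteq X\times X$ be in $\KK$, and let $I$ be any well-ordering. For $i\in I$ put
\[
D_i=\{x\in X:\exists k<i\ \forall y\,(y\,r\,x\to y\in D_k)\}.
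\]
Then each $D_i$ is in $\KK$.
\item[(c)] Such a relation $r$ is well-founded iff it is well-founded in $\KK$.
\item[(d)] $\Sigma^1_2$ formulae with parameters in $\KK$ are absolute for $\KK$.
\end{enumerate}
\end{lem}
\prf (a) Take a tower containing the point that $\KK$ regards as $A\times A$. The subsets corresponding to $<$ and $E$ are definable over it, so Lemma \ref{closure} applies. Every subset of $A$ in $\KK$ is a genuine subset, so $<$ remains a well-ordering. The finite sequences given by members of $(A^{<\omega})^{\KK}$ form a set that contains the empty sequence and is closed under appending an element. So this set is $A^{<\omega}$. The satisfaction relation of $\KK$ for $\fA$ therefore obeys the genuine Tarski clauses, and is correct. Hulls are defined from it by quantifying over $\omega$ and $A^{<\omega}$.

(b) We may assume that $I$ is a proper initial segment of a tower. Then $I$ is a well-ordering in $\KK$, and $\KK$ can carry out the bounded recursion. The resulting subset of $I\times X$ satisfies the displayed clause, whose quantifiers range over $I$ and $X$. So it is the genuine solution.

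(c) One direction is trivial. For the other, choose $I$ not injecting into $\PC(X)$. Then $D_i=D_k$ for some $i<k$, so $X\setminus D_i$ has no $r$-minimal element. This set is in $\KK$ by (b). If $r$ is well-founded in $\KK$, it follows that $X=D_i$. Sending $x$ to the least $l$ with $x\in D_l$ then maps $r$ into the ordering of $I$, so $r$ is well-founded.

(d) This is Shoenfield's argument. By the normal form theorem, which holds in $\MM$, the formula says that $S_z=\{\tau:(z\rest|\tau|,\tau)\in S\}$ is well-founded for some $z\in\omega^\omega$. Here $S$ is a tree on $\omega\times\omega$ recursive in the parameters. If this holds in $\KK$, it is true by (c).

Conversely, let $S_z$ be well-founded. Its Kleene--Brouwer ordering is a well-ordering, so there are a tower $\fB$ and a map $S_z\to B$ that decreases strictly along proper extensions. Fix a recursive enumeration $(\tau_i)$ of $\omega^{<\omega}$ with $|\tau_i|\leq i$. Let $U$ be the tree of all $(\sigma,e)\in\omega^m\times B^m$, $m\in\omega$, such that
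\[
e(k)<e(i)\quad\text{whenever } i,k<m,\ \tau_i\subsetneq\tau_k\text{ and }(\sigma\rest|\tau_k|,\tau_k)\in S.
\]
Then $U$ has an infinite branch. By (a), $\KK$ computes $U$ correctly, and by (c) it finds $U$ ill-founded. As $U$ is well-orderable in $\KK$, it has an infinite branch $(z',e')$ in $\KK$. The map $\tau_i\mapsto e'(i)$ shows there that $S_{z'}$ is well-founded. \eop

\begin{lem}\label{gch}
In $\KK$, every set is well-orderable, and $\CH(X)$ holds whenever $t\inj X$.
\end{lem}
\prf The first claim follows from Lemma \ref{abs}(a). By Lemma \ref{basic}(b), $X$ is equinumerous in $\KK$ with an initial segment of a tower. Since $t\inj X$, we may assume that $X$ is the domain $A$ of a tower.

Let $\ext(y)\subseteq A$, and form $H$ and $j$ as in Lemma \ref{cond} for $Z=A\cup\{y\}$. By Lemma \ref{abs}(a) and the uniqueness of $j$, the same construction inside $\KK$ produces the same $H$ and $j$. So $\KK$ satisfies $j[H]\inj A$, and $j[H]$ contains all points below $y$. Thus, in $\KK$, every proper initial segment of $(\PC(A),<)$ injects into $A$. Each subset of $\PC(A)$ is isomorphic to an initial segment, proper or not, and $\CH(A)$ follows. \eop

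\section{The inner model}

We now work in $\BB$. For a tower $\fA$ and an ordinal $\alpha$, bounded recursion along $<$ defines a partial function $\pi_\alpha$ from $A$ to $V_\alpha$ by
\[
\pi_\alpha(x)=\{\pi_\alpha(y):yEx\}.
\]
The value is defined just when all the $\pi_\alpha(y)$ are defined and the set on the right belongs to $V_\alpha$. Induction along $<$ shows that $\pi_\alpha$ is injective, that $\pi_\alpha=\pi_\beta\cap(A\times V_\alpha)$ for $\alpha\leq\beta$, and that $\pi_\alpha(x)$ depends only on the point $x$ and not on the tower. Let $\pi$ be the union of all these maps, a partial injection on $\KK$.

\begin{deff}
$W=W(b)$ is the range of $\pi$, and $W_\alpha=W\cap V_\alpha$. Put $\pi(x)<_W\pi(y)$ iff $x<y$. For $u,v\in W$ let $R(u,v)$ hold iff $v$ is the $<_W$-least element of $u$.
\end{deff}

The class $W$ is transitive, and $\pi$ is an isomorphism of $(\dom\pi,E)$ onto $(W,\in)$. It is the identity on $t$, so $t\subseteq W$. Since $V_\alpha=\bigcup_{\beta<\alpha}\PC(V_\beta)$, we have
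\begin{equation}\label{stage}
x\in\dom\pi_\alpha\iff\exists\beta<\alpha\ \ext(x)\subseteq\dom\pi_\beta.
\end{equation}

The next lemma is the heart of the matter. A set of rank $\alpha$ may be constructed at a stage longer than every ordinal, but the search for that stage is bounded in terms of $V_\alpha$.

\begin{lem}\label{key}
For every $\alpha$, both $W_\alpha$ and ${<_W}\rest W_\alpha$ are sets, and $W_\alpha\in W$. The function $(\alpha,b)\mapsto(W_\alpha,{<_W}\rest W_\alpha)$ has a $\Sp{1}$ graph.
\end{lem}
\prf Choose any $\gamma\geq\alpha$ with $t\subseteq V_\gamma$. Suppose that $\pi(x)\in V_\alpha$, with $x$ in a tower $\fA$. The set $Z=A\cap\dom\pi_\gamma$ includes $t\cup\{x\}$, is closed under $E$-predecessors, and injects into $V_\gamma$ by $\pi_\gamma$. By Lemma \ref{cond},
\begin{equation}\label{bound}
x\text{ lies in a tower whose domain injects into }V_\gamma.
\end{equation}

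Hence a tower $\fB$ whose domain does not inject into $V_\gamma$ contains all such points $x$. In particular $W_\alpha$ and ${<_W}\rest W_\alpha$ are sets. By (\ref{stage}), these points form the set $D_\alpha$ of Lemma \ref{abs}(b) for $X=B$, $r=E$ and $I=\alpha+1$. So they form $\ext(w)$ for some point $w$, and $\pi_{\alpha+1}(w)=W_\alpha$.

By (\ref{bound}) again, $u\in W_\alpha$ iff there is a tower \emph{with domain a subset of $V_\gamma$} whose map $\pi_\alpha$ takes the value $u$. Similarly, for $u,v\in W_\alpha$ we have $u<_Wv$ iff some such tower has elements $x<y$ with $\pi_\alpha(x)=u$ and $\pi_\alpha(y)=v$. These towers, their names, their satisfaction relations and their maps $\pi_\alpha$ all lie in $V_{\gamma+k}$ for a fixed numeral $k$. So the graph is defined by saying that there are such a $\gamma$ and a hierarchy of length $\gamma+k+1$ for which a certain $\Delta_0$ formula holds. \eop

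\begin{lem}\label{WB}
$W$ satisfies $\BB$, contains all ordinals, and has $V_\alpha^W=W_\alpha$. Each ${<_W}\rest W_\alpha$ belongs to $W$. Well-foundedness and $\Sigma^1_2$ formulae are absolute for $W$. In $W$, $\CH(X)$ holds whenever $t\inj X$.
\end{lem}
\prf By (\ref{stage}), if $x\in\dom\pi$ and $\ext(y)\subseteq\ext(x)$, then $y\in\dom\pi$. So $\dom\pi$ is closed under elements and subsets in the sense of $\KK$. Hence $\Dp$ formulae have the same truth value in $W$ as in $\KK$, via $\pi$, and $W$ inherits $\Delta_0$-Separation from $\KK$.

If $u,v\in W_\alpha$, then $\{u,v\}$, $\bigcup u$ and $\PC(u)\cap W$ can be separated from the transitive set $W_\alpha\in W$. Also $\omega\in W$. Thus $W$ satisfies $\MM$. The relation ${<_W}\rest W_\alpha$ is a subset of $W_\alpha\times W_\alpha\in W$ whose preimage is in $\KK$, so it belongs to $W$.

If $\beta\subseteq W$, then $\beta$ is the set of ordinals in $W_\beta$, so $\beta\in W$. By induction on $\beta\leq\alpha$ we get $\beta\in W_{\alpha+1}$. So $W$ contains all ordinals. Inside $W$, bounded recursion defines $f$ on $\alpha+1$ by
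\[
f(\beta)=\{u\in W_\alpha:\exists\gamma<\beta\ u\subseteq f(\gamma)\}.
\]
By induction $f(\beta)=W_\alpha\cap V_\beta=W_\beta$. Hence $f$ is a hierarchy in the sense of $W$, and $W$ satisfies $\BB$.

The remaining assertions concern $\Dp$ formulae, with suitable power sets and products as parameters. They follow from Lemmas \ref{abs} and \ref{gch}. \eop

\begin{thm}\label{inner}
Let $T$ be a standard theory, for instance $\KPP$ or $\KPM$. For each axiom of $T+\GAC$, the theory $T$ proves that it holds in $(W(b),\in,R)$ for every base $b$. Moreover, $T$ proves that for every $a\subseteq\omega$ the class $W(b_a)$ contains $a$ and satisfies $\GCH$.

In particular, $W(b_\emptyset)$ is a parameter-free inner model of $T+\GAC+\GCH$ in $T$.
\end{thm}
\prf Lemma \ref{WB} gives the axioms of $\BB$ and the two axioms for $R$. It gives $\GCH$ for $b=b_a$, since $t$ is then countable in $W$. It also shows that $R_\alpha=R\cap(W_\alpha\times W_\alpha)$ belongs to $W$.

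Let $\theta$ be a $\Dp$ formula in $\in,R$. The set $W_\alpha$ is transitive and contains every subset in $W$ of each of its elements. So
\begin{equation}\label{local}
\theta^W(\vec u\,)\iff\theta^{(W_\alpha,\in,R_\alpha)}(\vec u\,)\qquad\text{for }\vec u\in W_\alpha.
\end{equation}
The right side is $\Delta_0$ in the parameters $W_\alpha,R_\alpha\in W$. This proves $\Dp$-Separation in the extended language.

Next, ``$\vec u\in W$ and $\theta^W(\vec u\,)$'' holds iff for \emph{some} $\alpha$ with $\vec u\in V_\alpha$ we have $\vec u\in W_\alpha$ and the right side of (\ref{local}). It also holds iff this is so for \emph{every} such $\alpha$. By Lemma \ref{key} the first form is $\Sp{1}$ and the second is $\Pp{1}$. In particular $W$ is $\Delta_1^{\PC}$.

Let $\Gamma$ be $\Sp{n}$ or $\Pp{n}$ with $n\geq1$. It follows that if $\varphi$ is a $\Gamma$ formula in $\in,R$, then on arguments in $W$ the formula $\varphi^W$ is equivalent to a $\Gamma$ formula in $\in$ with parameter $b$. Only prenex operations and the contraction of like quantifiers are needed for this, so the equivalence is provable in $\BB$.

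If $T$ has $\Gamma$-Induction, apply it to $x\in W\to\varphi^W(x)$. This gives the instance for $\varphi$ in $W$. If $T$ has $\Gamma$-Collection or Strong $\Gamma$-Collection, apply it to $y\in W\wedge\varphi^W(x,y)$. The resulting set $z$ is included in some $V_\alpha$. Then $W_\alpha\in W$ includes $z\cap W$, and so is the bound required in $W$. \eop

Call a formula \emph{tame} if it is built by connectives and quantifiers $Qx\in y$ from atomic formulae in $\in$ and $=$, from $\Sigma^1_2$ formulae, and from the formula ``$r$ is a well-founded relation''.

\begin{cor}\label{cons}
Let $T$ be a standard theory.
\begin{enumerate}
\item[(a)] $T+\GAC+\GCH$ is conservative over $T$ for $\Pi^1_4$ sentences.
\item[(b)] $T+\GAC$ is conservative over $T$ for sentences of the form ``for every set $a$ of ordinals there is a set $y$ with $\psi(a,y)$'', where $\psi$ is tame.
\end{enumerate}
In both cases proofs can be transformed in polynomial time.
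\end{cor}
\prf (a) Let the sentence be $\forall a\subseteq\omega\,\exists y\subseteq\omega\,\psi(a,y)$, with $\psi$ in $\Pi^1_2$. Argue in $T$ and fix $a$. By Theorem \ref{inner} the sentence holds in $W(b_a)$, so $\psi(a,y)$ holds there for some $y$. By Lemma \ref{WB}, $\psi(a,y)$ is true.

(b) Argue in the same way with a base on $\gamma\cup\{a\}$, where $\gamma>\omega$ and $a\subseteq\gamma$. Tame formulae are absolute by Lemma \ref{WB}.

The new proof consists of the relativized old proof, finitely many fixed lemmas, and derivations of the equivalences used above and in Theorem \ref{inner}. Each of these derivations is generated by a recursion on one formula of the old proof, with polynomially many steps of polynomial size. \eop

\begin{rem}
There is no conflict with the strength of $V=L$. That axiom requires each set to be constructed at an \emph{ordinal} stage, whereas $W$ requires only its rank to be an ordinal. In a power admissible set of height $\omega_1^{CK}$, the class $L$ fails Powerset, so $W$ differs from $L$ there.
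\end{rem}

\section{The consequences of choice in finite types}

We first recall why Corollary \ref{cons}(a) is optimal in the analytical hierarchy. The example is well known.

\begin{rem}\label{sharp}
Let $\psi(m,x)$ be the usual $\Pi^1_2$ formula saying that $x$ codes $m$ well-orderings of $\omega$ whose order types are distinct cardinals of $L$. The sentence
\[
\forall m\,\exists x\,\psi(m,x)\to\exists y\,\forall m\,\psi(m,(y)_m)
\]
has a $\Sigma^1_4$ prenex form and is provable in $\BB+\AC$. It fails in the Feferman--L\'evy model of $\ZF+\omega_1=\aleph_\omega^L$ \cite{FL}. There the premise holds, while a witness $y$ would make $\aleph_\omega^L$ countable. So if $\ZF$ is consistent, $\AC$ is not $\Sigma^1_4$ conservative over any standard theory.
\end{rem}

We now determine exactly what has to be added. Fix a natural number $n$ and put $X=V_{\omega+n}$. A \emph{$\Pi^{n+2}_1$ sentence} is one of the form
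\[
\forall A\subseteq V_{\omega+n+1}\ \ (V_{\omega+n+1},\in,A)\models\varphi,
\]
with $\varphi$ first order. Up to coding, this is the usual class of higher order arithmetic. Every sentence of analysis is $\Pi^2_1$. For $F\subseteq X\times X$ and an ordering $\prec$ of $X$, write $F_i=\{x:(i,x)\in F\}$ and $F_{\prec i}=\{(k,x)\in F:k\prec i\}$.

\begin{deff}
A well-ordering $\prec$ of $X$ is \emph{good} if for every $S\subseteq X\times\PC(X\times X)\times\PC(X)$ with $\forall i\in X\,\forall u\subseteq X\times X\,\exists v\,S(i,u,v)$ there is an $F\subseteq X\times X$ with
\[
\forall i\in X\ S(i,F_{\prec i},F_i).
\]
$\DC_n$ says that $V_{\omega+n}$ has a good well-ordering.
\end{deff}

We need the preservation of our theories by set forcing. For forcing over much weaker theories see \cite{Ma15}.

\begin{lem}\label{force}
Let $T$ be $\KPP$ or $\KPM$, let $\cM\models T$ be countable, and let $G$ be generic over $\cM$ for a partial order $\bP\in\cM$. Then $\cM[G]\models T$.
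\end{lem}
\prf By $\Sp{1}$ recursion define the sets $N_\alpha=\bigcup_{\beta<\alpha}\PC(N_\beta\times\bP)$ of $\bP$-names, and the canonical names $\check x$. The usual clauses define forcing for atomic formulae on each $N_\alpha$ by a bounded recursion, coherently in $\alpha$. Forcing extends definably to each formula. The model $\cM[G]$ consists of the names modulo forced equality, and the truth lemma holds as usual. For a $\Delta_0$ formula with arguments in $N_\alpha$, only names in $N_\alpha$ need be considered. So its forcing relation is $\Delta_1^{\PC}$, and restricts to a set on each $N_\alpha$. The usual names then verify $\MM$ in $\cM[G]$.

Put $v_\alpha=N_\alpha\times\bP$. A subset $\sigma^G$ of $v_\beta^G$ has the name $\{(\rho,p)\in N_\beta\times\bP:p\Vdash\rho\in\sigma\}$. Hence $v_\alpha^G=\bigcup_{\beta<\alpha}\PC(v_\beta^G)$ in $\cM[G]$. The sequence $(v_\beta)_{\beta\leq\alpha}$ thus yields a name for a hierarchy, and $\cM[G]\models\BB$. A $\Dp$ formula $\theta$ with arguments in $N_\alpha$ is forced to be equivalent to its relativization to $v_\alpha$, so its forcing relation is $\Delta_1^{\PC}$ too. By Collection, the relation
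\[
p\Vdash\exists y\,\theta(y)\iff\forall q\leq p\ \exists r\leq q\ \exists\beta\ \exists\tau\in N_\beta\ r\Vdash\theta(\tau)
\]
is $\Sp{1}$.

Suppose that $p\Vdash\forall x\in\sigma\,\exists y\,\theta(x,y)$, with $\sigma\in N_\alpha$. For all $\rho\in N_\alpha$ and $q\leq p$ there are $r\leq q$, $\beta$ and $\tau\in N_\beta$ with $r\Vdash(\rho\in\sigma\to\theta(\rho,\tau))$. By Collection one $\beta$ works for all $\rho$ and $q$. Then $p\Vdash\forall x\in\sigma\,\exists y\in v_\beta\,\theta(x,y)$.

Finally, suppose that $p$ forces the premise of Induction for $\varphi$. Induction on $\alpha$ gives $\forall\sigma\in N_\alpha\ p\Vdash\varphi(\sigma)$. This statement is $\Sp{1}$ if $\varphi$ is, so the induction is available in $T$. \eop

\begin{thm}\label{types}
Let $T$ be $\KPP$ or $\KPM$.
\begin{enumerate}
\item[(a)] $T+\GAC$ and $T+\DC_n$ prove the same $\Pi^{n+2}_1$ sentences.
\item[(b)] $\DC_n$ is equivalent over $T$ to one of these sentences. So it axiomatizes them over $T$.
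\item[(c)] $\DC_0$ is equivalent over $T$ to dependent choice for relations on the reals, $\DC_{\mathbb R}$. The theories $T+\GAC+\GCH$ and $T+\DC_{\mathbb R}$ prove the same $\Pi^2_1$ sentences, and in particular the same sentences of analysis.
\end{enumerate}
\end{thm}
\prf (a) Under $\AC$, the set $X$ is well-orderable, and every well-ordering of it is good by bounded recursion. For the other direction, let $\cM\models T+\DC_n$ be countable, and let $A\in\cM$ be a counterexample to a $\Pi^{n+2}_1$ sentence $\Phi$. We find a model of $T+\GAC+\neg\Phi$.

In $\cM$, fix a good well-ordering $\prec$ of $X$. Let $\bP$ consist of the well-ordered sets $(Y,<_Y)$ with $Y\subseteq\PC(X)$ and $Y\inj X$, ordered by end extension. Since $X\times X\inj X$, a condition together with an injection of its field into $X$ can be coded by a subset of $X$. Given a family of such codes, indexed by a subset of $X$, for a chain of conditions, the union of the chain is a condition. For its field injects into $X\times X$, by using for each element the first code in which it appears.

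Suppose that $p\Vdash\tau\subseteq\check X$. Let $S(i,u,v)$ say: if the sections $u_k$ for $k\prec i$ code a chain of extensions of $p$, then $v$ codes a common extension of $p$ and this chain that decides $\check\imath\in\tau$. By the last paragraph there is such a $v$ for all $i$ and $u$. Take $F$ as in the definition of goodness. By induction along $\prec$, the $F_i$ code a chain. Its union extends $p$ and decides $\check\imath\in\tau$ for every $i\in X$. Thus $\bP$ adds no subsets of $X$, and $V_{\omega+n+1}$ is the same in $\cM$ and in a generic extension $\cM[G]$.

By density, $\bigcup G$ linearly orders $\PC(X)=V_{\omega+n+1}$, and each member of $G$ is an initial segment of it. The field of a condition injects into $X$ and so has no new subsets. Hence $\bigcup G$ is a well-ordering in $\cM[G]$. Ordering first by rank and then by $\bigcup G$, we obtain a base $b$ on $t=V_{\omega+n+1}\cup\{A\}$. By Lemma \ref{force} and Theorem \ref{inner}, the class $W(b)$ of $\cM[G]$ is a model of $T+\GAC$. It has the same $V_{\omega+n+1}$ and contains $A$, so $\Phi$ fails in it.

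(b) Let $\DC_n^+$ say that $X$ is well-orderable and all its well-orderings are good. Each $V_{\omega+k}$ carries a definable injective pairing function: take Kuratowski pairs for $k=0$, and
\[
\langle u,v\rangle_{k+1}=\{\langle0,x\rangle_k:x\in u\}\cup\{\langle1,x\rangle_k:x\in v\}.
\]
With this coding, $\prec$ and $F$ are elements of $V_{\omega+n+1}$ and $S$ is a subset of it. So $\DC_n^+$ is $\Pi^{n+2}_1$. It follows from $\AC$, and hence from $\DC_n$ by (a). It plainly implies $\DC_n$.

(c) $\DC_{\mathbb R}$, applied to codes of finite sequences, shows that a well-ordering of $V_\omega$ of type $\omega$ is good. Conversely, $\DC_{\mathbb R}$ is a $\Pi^2_1$ consequence of $\AC$, so it follows from $\DC_0$ by (a).

It remains to see that for $n=0$ the model $W(b)$ in (a) satisfies $\GCH$. Each proper initial segment of $(V_{\omega+1},<_t)$ is countable in $\cM[G]$. An enumeration of it is coded by a subset of $V_\omega$, so it is countable in $W(b)$ too. Hence $W(b)$ satisfies $\CH(\omega)$, and $t$ injects there into every uncountable set. Now apply Lemma \ref{WB}. \eop

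\section{Some applications}

An inner model gives information about individual models, which a conservation theorem does not. Recall that the transitive models of $\KPP$ are Friedman's power admissible sets.

\begin{cor}
Let $\mathbb A$ be power admissible, and let $a\in\mathbb A$ be a subset of $\omega$. There is a power admissible $\mathbb A'\subseteq\mathbb A$ with the same ordinals that contains $a$ and expands to a model of $\KPP+\GAC+\GCH$. It is $\Delta_1^{\PC}$ definable over $\mathbb A$ from $a$, and it agrees with $\mathbb A$ on well-foundedness and on $\Sigma^1_2$ formulae.
\end{cor}
\prf Take $W(b_a)$ as computed in $\mathbb A$, and apply Lemma \ref{WB} and Theorem \ref{inner}. \eop

Finally, \cite[Corollary 5.1]{R20} interprets Feferman's operational set theory with power set, $\mathrm{OST}(\mathbb P)$, in $\KPP+\GAC$. Composing this with Theorem \ref{inner} gives an explicit interpretation of $\mathrm{OST}(\mathbb P)$ in $\KPP$ itself. So the upper bound for its strength no longer depends on ordinal analysis.

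\end{document}
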